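\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\frakd}{{\mathfrak d}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\opt}{opt}

\numberwithin{equation}{section}

\title{Locally recoverable codes from a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A code has locality $r$ when each coordinate of a codeword is determined by $r$ of the others. Salgado, V\'arilly-Alvarado and Voloch constructed such codes on the curves $x^{r+1}=t^\alpha+1$, which they studied inside ruled and elliptic surfaces. We find the exact parameters of these codes by comparing the dimensions of two spaces of polynomials. The proof needs only Eisenstein's criterion and linear algebra. It yields their optimal codes of locality $3$, and also their codes of locality $p$ over $\F_{p^2}$, the latter with two dimensions to spare. We show as well that the range of lengths stated for the first family, which extends to $4q$, is too large: a hypothesis of the construction was dropped, and without it the statement is false for every $q\ge 3$.
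\end{abstract}

\maketitle

\section{Introduction}

Locally recoverable codes, introduced in \cite{GHSY}, allow a storage system to repair an erased symbol by reading only a few others. Tamo and Barg \cite{TB} constructed optimal ones of length at most $q$ over $\F_q$, and their analysis rests on counting the roots of a polynomial. Longer codes have come from algebraic curves \cite{BTV, LMX, MTT, MQW} and, in the work of Salgado, V\'arilly-Alvarado and Voloch \cite{SVV}, from curves lying on fibered surfaces.

The aim of this note is to obtain the main results of \cite{SVV} by an argument nearly as elementary as that of Tamo and Barg.\footnote{Statements and numbering are those of the arXiv version of \cite{SVV}.} These results are the two existence theorems in the introduction of that paper, and the construction \cite[Theorem~4.5]{SVV} from which the first is deduced. We derive all of them from Theorem~\ref{thm:code}, whose proof, including its only lemma, takes about a page. The construction is Corollary~\ref{cor:svv}. The first existence theorem takes the following form (see \S\ref{s:three}).

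\begin{theorem}
\label{thm:three}
Let $q\equiv 1 \bmod 4$, and let $b_q$ be the number of $\tau\in\F_q$ such that $\tau^2+1$ is a nonzero fourth power. If $b\le b_q$ and $d$ is a multiple of $4$ with $0<d\le 4b$, then there is an optimal locally recoverable code over $\F_q$ with
\[
(n,k,d,r)=\left(4b,\ 3b-\frac34 d+1,\ d,\ 3\right).
\]
\end{theorem}

In \cite[Theorem~1.1]{SVV} the same conclusion is asserted for all $q$ and all $b\le q$. \emph{We do not prove that assertion, because it is false.} For $b=q\ge3$ and $d=4q-4$, no linear code has the stated length, dimension and distance (Proposition~\ref{prop:no}). The conditions $q\equiv1\bmod 4$ and $b\le b_q$ are hypotheses of the construction in \cite{SVV}, and Theorem~\ref{thm:three} restores them.

The second existence theorem, \cite[Theorem~1.2]{SVV}, needs no repair, and we obtain slightly more than it states (see \S\ref{s:p}).

\begin{theorem}
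\label{thm:p}
Let $p$ be an odd prime power, let $n=2(p+1)(p-2)$, and let $d$ be a multiple of $p+1$ with $0<d<n$. For each $e\in\{0,1,2\}$ there is a code over $\F_{p^2}$ of locality $p$, length $n$, minimum distance $d$ and dimension
\[
k=\frac{p(n-d)}{p+1}-\frac{p-1}{2}+e.
\]
\end{theorem}

The case $e=0$ is the theorem of \cite{SVV}. We leave out $d=n$, where its formula for $k$ is negative.

The only real difficulty is to bound the number of zeros of a function $\sigma$ on the curve. The known proofs do this with intersection numbers on a surface or with divisors on a smooth projective model. Here we observe that multiplication by $\sigma$ embeds one explicit space of polynomials in another, and that the number of zeros is at most the difference of their dimensions. This device is classical: it appears in the proof of B\'ezout's theorem in \cite[\S5.3]{Fulton}, and in the elementary treatment of one-point codes in \cite[\S5]{HLP}. Our contribution is to apply it to these curves, which may have several points at infinity, and to see that it replaces both kinds of surface. We compare the proofs in \S\ref{ss:earlier}.

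\subsection{Locally recoverable codes}

By a code we mean a subspace $\calC\subseteq\F_q^n$. We write $k$ for its dimension and $d$ for its minimum distance, the least number of nonzero coordinates in a nonzero codeword. It is \defi{locally recoverable} with \defi{locality} $r$ if every coordinate is, on $\calC$, a function of some $r$ other coordinates. This property passes to subspaces. By \cite{GHSY}, every such code satisfies
\begin{equation}
\label{eq:singleton}
d\le d_{\opt}:=n-k-\lceil k/r\rceil+2,
\end{equation}
and the code is called \defi{optimal} when $d=d_{\opt}$.

\section{Codes from cyclic covers of the line}

Fix an integer $r\ge1$ and a squarefree polynomial $f\in\F_q[t]$ of degree $\alpha\ge1$. We work with the affine curve
\[
C:\quad x^{r+1}=f(t)
\]
and its ring of polynomial functions $R=\F_q[x,t]/(x^{r+1}-f(t))$. Eisenstein's criterion, applied at any irreducible factor of $f$, shows that $x^{r+1}-f(t)$ is irreducible. Hence $R$ is a domain. Division by this polynomial, which is monic in $x$, shows that the monomials $x^it^j$ with $0\le i\le r$ and $j\ge0$ form a basis of $R$.

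\subsection{Counting zeros}

Give the monomial $x^it^j$ the \defi{weight} $j+\alpha i/(r+1)$. For an integer $m\ge0$, let $R_m\subset R$ be the span of all monomials of weight at most $m$. Weights add under multiplication, so $R_NR_m\subseteq R_{m+N}$. Replacing $x^{r+1}$ by $f(t)$ never increases weights, so $R_m$ has the basis
\begin{equation}
\label{eq:basis}
x^it^j,\qquad 0\le i\le r,\quad 0\le j\le m-\epsilon_i,
\qquad\text{where } \epsilon_i:=\left\lceil\frac{\alpha i}{r+1}\right\rceil .
\end{equation}

\begin{lemma}
\label{lem:zeros}
A nonzero $\sigma\in R_N$ vanishes at no more than $N(r+1)$ points of $C(\F_q)$.
\end{lemma}

\begin{proof}
Let $Z\subseteq C(\F_q)$ be the set of zeros of $\sigma$. Every function $Z\to\F_q$ is given by a polynomial, so we can choose $m\ge\alpha$ large enough that the evaluation map $R_{m+N}\to\F_q^Z$ is onto. Its kernel contains $\sigma R_m$, which has the same dimension as $R_m$ because $R$ is a domain. Therefore
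\[
\#Z\le\dim R_{m+N}-\dim R_m .
\]
Since $m\ge\alpha\ge\epsilon_i$ for $0\le i\le r$, passing from $m$ to $m+N$ in \eqref{eq:basis} adds exactly $N$ monomials for each of the $r+1$ values of $i$. So the right hand side is $N(r+1)$.
\end{proof}

\subsection{The code construction}

Call $\tau\in\F_q$ \defi{split} if $x^{r+1}=f(\tau)$ has $r+1$ distinct solutions in $\F_q$. When $(r+1)\mid(q-1)$, this says that $f(\tau)$ is a nonzero $(r+1)$-th power. Choose distinct split values $t_1,\dots,t_b$, and let $\Gamma$ consist of the $b(r+1)$ points of $C(\F_q)$ whose $t$-coordinate is one of them. For an integer $N$ with $0\le N<b$, put
\[
V=\left\{a_0(t)+a_1(t)x+\dots+a_{r-1}(t)x^{r-1} : \deg a_i\le N-\epsilon_i\right\}\subseteq R_N,
\]
where a negative bound on the degree means that $a_i=0$.

\begin{theorem}
\label{thm:code}
The code $\calC=\{(\sigma(P))_{P\in\Gamma}:\sigma\in V\}$ has locality $r$, and
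\begin{align*}
n&=b(r+1),\\
k&=\sum_{i=0}^{r-1}\max\{0,\,N+1-\epsilon_i\},\\
d&=(b-N)(r+1).
\end{align*}
It is optimal if $\alpha(r-1)\le r+1$, and in that case $k=rN+1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:zeros}, a nonzero $\sigma\in V$ has at most $N(r+1)<n$ zeros in $\Gamma$. So evaluation is injective on $V$, which gives $k$, and $d\ge n-N(r+1)$. The function $(t-t_1)\cdots(t-t_N)\in V$ attains this bound.

On each fiber $t=t_\ell$, an element of $V$ is a polynomial in $x$ of degree less than $r$. Its values at any $r$ points of the fiber thus determine its value at the remaining point, and $\calC$ has locality $r$.

If $\alpha(r-1)\le r+1$, then $\epsilon_0=0$ and $\epsilon_i=1$ for $1\le i\le r-1$. Hence $k=rN+1$ and $d_{\opt}=n-(rN+1)-(N+1)+2=d$.
\end{proof}

\begin{remark}
\label{rem:norm}
Theorems~\ref{thm:three} and~\ref{thm:p} only use $f=t^2+1$, with $q$ odd and $(r+1)\mid(q-1)$. In that case the usual norm trick for hyperelliptic curves reduces Lemma~\ref{lem:zeros} to a count of roots, and even Eisenstein's criterion can be avoided. Replacing $t^2$ by $x^{r+1}-1$ does not increase weights, so we may write $\sigma=A(x)+tB(x)$ in such a way that
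\[
\Delta(x)=A(x)^2-(x^{r+1}-1)B(x)^2
\]
has degree at most $N(r+1)$. We have $\Delta\ne0$, because $A$ and $B$ are not both zero and $1$ is a simple root of $x^{r+1}-1$. A zero $(c,\tau)$ of $\sigma$ gives a root $c$ of $\Delta$. If $\sigma$ has two zeros $(c,\pm\tau)$ with the same $c$, then $A(c)=B(c)=0$ and the root is at least double. So $\sigma$ has at most $\deg\Delta$ zeros.
\end{remark}

\subsection{The codes of Salgado, V\'arilly-Alvarado and Voloch}

For $f=t^\alpha+1$, the code $\calC$ is the one in \cite[Theorem~4.5]{SVV}, written in affine coordinates. As there, we set $\frakd=n-N(r+1)$.

\begin{corollary}
\label{cor:svv}
Let $f=t^\alpha+1$, where $\alpha\mid(r+1)$ and $(r+1)\mid(q-1)$, and let $\epsilon_{r-1}\le N<b$. Then $\calC$ has locality $r$, length $b(r+1)$, minimum distance exactly $\frakd$, and dimension
\[
k=\begin{cases}
r(N+1)-\frac{r(r-1)}{2} & \text{if } \alpha=r+1,\\[2pt]
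r(N+1)+2\alpha-\frac{(\alpha+1)(r+1)}{2} & \text{if } \alpha<r+1.
\end{cases}
\]
It is optimal if $\alpha=1$, and also if $r=3$ and $\alpha=2$.
\end{corollary}

\begin{proof}
Since $\alpha$ is prime to $q$, the polynomial $f$ is squarefree. Theorem~\ref{thm:code} applies, with $k=r(N+1)-\sum_{i=0}^{r-1}\epsilon_i$. If $\alpha=r+1$, then $\epsilon_i=i$. Otherwise, the sequence $\epsilon_1,\dots,\epsilon_{r+1}$ takes each of the values $1,\dots,\alpha$ exactly $(r+1)/\alpha\ge2$ times. Its sum is then $(\alpha+1)(r+1)/2$, and its last two terms equal $\alpha$.
\end{proof}

\begin{remark}
The corollary contains every assertion of \cite[Theorem~4.5]{SVV}, except for two that fail when $\alpha=r+1$.
\begin{enumerate}
\item Optimality is claimed there whenever $r=3$. But $\alpha=4$ gives $k=3N$ and $d_{\opt}=d+2$. This case occurs over $\F_9$, with $b=5$ and $N=2$.
\item In place of $d=\frakd$, the bounds $\frakd\le d\le\frakd+c$ are given, where
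\[
c=\frac{(\alpha-1)(r-3)}{2}-\left\lceil\frac{4\alpha-(\alpha+1)(r+1)}{2r}\right\rceil .
\]
If $r\ge3$ or $\alpha=1$, then $c\ge0$, and both bounds follow from the corollary. In the remaining cases $\alpha=r+1\in\{2,3\}$ we have $c<0$, so the two bounds are incompatible.
\end{enumerate}
\end{remark}

\subsection{Comparison with earlier proofs}
\label{ss:earlier}

Our proof of locality is the interpolation argument of \cite{TB, BTV}, and our word of minimum weight is the usual one; see for instance \cite[\S3.2]{MTT}. The proofs differ in how they reach the bound of Lemma~\ref{lem:zeros}.

In \cite[\S4]{SVV}, the curve is completed in $\PP^1\times\PP^1$. One computes its intersection number with the curve $\sigma=0$, and subtracts a contribution at infinity, which is estimated branch by branch in a completed local ring. For $\alpha=2$, a shorter argument by pole orders is indicated in \cite[\S3.3]{SVV}. Munuera, Ten\'orio and Torres \cite{MTT} use pole orders for curves with separated variables, assuming that there is a single place at infinity.

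The shortest complete treatment we know is that of Ma, Qi and Wang \cite[Lemma~III.1 and Theorem~III.2]{MQW}. It includes the optimal case $\alpha(r-1)\le r+1$ of Theorem~\ref{thm:code}, and it also produces codes that repair several erasures locally. They pass to the function field of $C$, show that $V$ lies in the Riemann--Roch space of $N$ times the pole divisor of $t$, and invoke the theorem that the zero and pole divisors of a nonconstant $z$ both have degree $[\F_q(C):\F_q(z)]$ \cite[Theorem~1.4.11]{Sti}. That theorem carries the difficulty. Its proof requires the theory of places, weak approximation, and a dimension count for Riemann--Roch spaces. Lemma~\ref{lem:zeros} keeps only a dimension count, and performs it on the explicit basis \eqref{eq:basis}.

The count in \cite[\S5]{HLP} is made for weight functions in a stricter sense: two elements of equal weight must be proportional modulo elements of smaller weight. This fails here for $x^{(r+1)/\alpha}$ and $t$ as soon as $\alpha>1$ divides $r+1$. It turns out that the inclusion $R_NR_m\subseteq R_{m+N}$ is all one needs.

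\section{Optimal codes of locality three}
\label{s:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take $r=3$ and $f=t^2+1$, so that there are $b_q$ split values, and put $N=b-d/4$. Since $\alpha(r-1)=r+1$, Theorem~\ref{thm:code} gives an optimal code of length $4b$, dimension $3N+1$ and minimum distance $4(b-N)=d$.
\end{proof}

\begin{example}
Over $\F_9$ the nonzero fourth powers are $\pm1$, so the split values are $0$, $1$ and $-1$. We obtain optimal codes with $(n,k,d,r)=(12,7,4,3)$ and $(12,4,8,3)$, both longer than the size of the alphabet.
\end{example}

\subsection{The range of lengths}

In \cite[Example~4.6]{SVV}, the number $b$ is allowed to be as large as $q$. However, $b$ counts split values only. Each nonzero $x$ occurs in at most two points of the curve $x^4=t^2+1$, so $4b_q\le2(q-1)$. No other construction can fill the whole range $b\le q$ either, as the following special case of a bound of Faldum and Willems \cite{FW} shows. We include the short proof.

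\begin{proposition}
\label{prop:no}
A code over $\F_q$ of length $n$, dimension $4$ and minimum distance $n-4$ has $n\le2q+4$. In particular, for $q\ge3$ there is no code with the parameters $(4q,4,4q-4,3)$ that \cite[Theorem~1.1]{SVV} provides for $b=q$ and $d=4q-4$.
\end{proposition}

\begin{proof}
Choose a two-dimensional subspace $D$ of codewords whose first two coordinates vanish. Each of the other $n-2$ coordinates is a linear form on $D$, so it vanishes on at least one of the $q+1$ one-dimensional subspaces of $D$. A nonzero codeword has at most four zeros, so at most two of these coordinates vanish on any given one-dimensional subspace. Hence $n-2\le2(q+1)$.
\end{proof}

\begin{remark}
More generally, an optimal code with $k>r$ and $d>2$ has $d\le2q$ \cite[\S V]{Hao}, which excludes all the cases with $2q<d<4b$. We do not claim that $b\le b_q$ is necessary for every $d$. For example, the codes with $d=4$ in \cite[Example~2.4]{SVV} come from a different construction and do reach length $4q$.
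\end{remark}

\section{Codes of locality $p$ over $\F_{p^2}$}
\label{s:p}

The proof of \cite[Theorem~1.2]{SVV} embeds the curve $x^{p+1}=t^2+1$ in an elliptic surface, and obtains locality from the group law on the fibers. Theorem~\ref{thm:code} applies to the same curve directly.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Take $q=p^2$, $r=p$ and $f=t^2+1$. The nonzero $(p+1)$-th powers in $\F_{p^2}$ are the elements of $\F_p^\times$. For each of the $p-2$ elements $c\in\F_p\setminus\{0,1\}$, the equation $\tau^2+1=c$ has two distinct solutions in $\F_{p^2}$. This gives $b=2(p-2)$ split values, and $b(p+1)=n$.

Put $N=(n-d)/(p+1)$, so that $1\le N<b$. Among $\epsilon_0,\dots,\epsilon_{p-1}$, the value $0$ occurs once, the value $1$ occurs $(p+1)/2$ times, and the value $2$ occurs $(p-3)/2$ times. Theorem~\ref{thm:code} gives a code of locality $p$, length $n$, minimum distance $d$ and dimension
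\[
p(N+1)-\frac{p+1}{2}-(p-3)=pN-\frac{p-1}{2}+2 .
\]
This is the case $e=2$. For $e=0$ or $1$, take a subspace of codimension $2-e$ that contains a word with exactly $d$ nonzero coordinates. There is one, because $pN-(p-1)/2\ge1$.
\end{proof}

\begin{remark}
The code with $e=2$ is the case $r=p$ of the family in \cite[\S3.3]{SVV}, so that family already contains the second existence theorem. For this code $d_{\opt}-d$ equals $0$ when $p=3$ and $(p-1)/2$ when $p\ge5$, compared with $(p+3)/2$ in \cite[Remark~6.7]{SVV}.
\end{remark}

\end{document}
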